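\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Ergodicity for One-dimensional Voter Models with Bulk and Boundary Nucleation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Mohylevskyy, Newman and Ravishankar proved that the one-dimensional $q$-color voter model with bulk and boundary nucleation remains ergodic in part of the regime where its genealogy percolates. They conjectured that any positive amount of bulk nucleation suffices. We give a short proof of their theorem that also proves the conjecture, with an exponential rate that does not depend on $q$. When colors are read as integers modulo $q$, one step of the dynamics turns each nonconstant Fourier character into a combination of characters whose coefficients are nonnegative and sum to less than one. A direct contour count shows that the percolating regime is nonempty.
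\end{abstract}

\section{Introduction}
This paper concerns the long time behavior of a family of noisy voter models studied by Mohylevskyy, Newman and Ravishankar \cite{MNR}. Each site of $\mathbb{Z}$ carries one of $q$ colors, and all sites are updated simultaneously. The question is whether the system is ergodic, meaning that it approaches one and the same invariant distribution however it is started.

There are three kinds of update. A site may copy one of its two neighbors, as in the classic voter model \cite{Liggett}. It may take a uniformly random color, which is called bulk nucleation. Or it may consult both neighbors, copy them if they agree, and take a uniformly random color if they do not, which is called boundary nucleation. Drawing arrows from each site to the neighbors it consults gives an oriented percolation model, the genealogy of the colors. A parameter $\delta$ is the probability of an update of the second or third kind, and $\epsilon$ is the fraction of those that are bulk nucleations. The connection with stochastic Potts models and the diffusive scaling limit are treated in \cite{NRS}.

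If the genealogy dies out, which happens when $\epsilon$ exceeds a critical value $\epsilon_c(\delta)$, the initial colors are forgotten. The main theorem of \cite{MNR} (Theorem 2 there) says that ergodicity persists for some distance below $\epsilon_c(\delta)$. Its proof couples two copies of the system, dominates their disagreements by an enhanced percolation process, and adapts the differential inequalities of Aizenman and Grimmett \cite{AG} to show that the enhancement moves the critical point. Positivity of $\epsilon_c(\delta)$ is obtained there by dynamic renormalization. Ergodicity for every $\epsilon>0$ is established in \cite{MNR} for $q=2$ and $q=\infty$, and is conjectured for $2<q<\infty$. We know of no other proof of the main theorem and no earlier proof of the conjecture.

Here we prove ergodicity for every $\epsilon>0$ by a one-step contraction of Fourier coefficients, with no coupling, enhancement or percolation. The Fourier method is classical for systems with two states per site: see Holley and Stroock \cite{HS}, Toom et al.\ \cite{Toom}, and the related cancellative duality in \cite{Griffeath}. The closest argument we know is that of Marcovici, Sablik and Taati \cite[Section 5]{MST}, who prove ergodicity of some noisy binary automata by contracting the nonconstant part of a Fourier expansion. Sign conditions on the coefficients of an expansion also drive recent work of G{\l}uchowski and Menz \cite{GM} on two-state systems. Our contribution is the observation that boundary nucleation has nonnegative Fourier coefficients of total mass one for every $q$. It comes from the orthogonality relation that also underlies the duality of the equilibrium Potts model \cite{Wu}.

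Section 2 defines the model and states the results, and Section 3 proves them. To recover the theorem of \cite{MNR} as it is stated there, one also needs $\epsilon_c(\delta)>0$. We prove this by a Peierls argument of the type used in \cite{Toom,GG} and \cite[Section 10]{Durrett}, without renormalization. (A different method for growth models of this kind is due to Liggett \cite{Liggett95}.) None of the proofs uses a result of \cite{MNR}.

\section{Main Results}
Let $V=\{(x,t)\in\mathbb{Z}^2: x+t \text{ is even}\}$, and call the set of points with second coordinate $t$ row $t$. A vertex $v=(x,t)$ has upper neighbors $v_l=(x-1,t+1)$ and $v_r=(x+1,t+1)$. Fix $\delta,\epsilon\in[0,1]$. Independently for each $v\in V$, let
\begin{equation*}
X(v)=\left\{\begin{array}{cll}
\nwarrow & \text{(an arrow to $v_l$)} & \text{with probability } (1-\delta)/2,\\
\nearrow & \text{(an arrow to $v_r$)} & \text{with probability } (1-\delta)/2,\\
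\nwarrow\nearrow & \text{(both arrows)} & \text{with probability } \delta(1-\epsilon),\\
\odot & \text{(no arrow)} & \text{with probability } \delta\epsilon.
\end{array}\right.
\end{equation*}
Let the $Y(v)$ be uniform on a set of $q$ colors, independent of each other and of the arrows. Row $0$ is given an arbitrary random coloring, independent of $X$ and $Y$. The rows below it are then colored in turn by
\begin{equation*}
Z(v)=\left\{\begin{array}{cl}
Z(v_l) & \text{if } X(v)=\,\nwarrow,\\
Z(v_r) & \text{if } X(v)=\,\nearrow,\\
Z(v_l) & \text{if } X(v)=\,\nwarrow\nearrow \text{ and } Z(v_l)=Z(v_r),\\
Y(v) & \text{otherwise.}
\end{array}\right.
\end{equation*}
Write $Z_n(y)=Z(2y+n,-n)$, $y\in\mathbb{Z}$, for the coloring of row $-n$. This is a Markov chain in which $Z_{n+1}(y)$ is drawn using $Z_n(y)$ and $Z_n(y+1)$. It is \emph{ergodic} if it has a unique invariant distribution and converges weakly to it from every initial distribution. The arrows \emph{percolate} if, with positive probability, an infinite path of arrows starts at the origin.

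The first statement is Theorem 1 of \cite{MNR}.

\begin{theorem}
For each $\delta>0$ there is a threshold $\epsilon_c(\delta)>0$ such that the arrows percolate for $\epsilon<\epsilon_c(\delta)$ and do not percolate for $\epsilon>\epsilon_c(\delta)$.
\end{theorem}

Our main result shows that this threshold plays no role in ergodicity. A function of the coloring is called \emph{local} if it depends on finitely many sites.

\begin{theorem}
Let $\delta>0$, $\epsilon>0$ and $2\le q<\infty$. Then $Z_n$ is ergodic. If $\nu$ is its invariant distribution and $f$ is local, then for every initial distribution
\begin{equation*}
\Big|Ef(Z_n)-\int f\,d\nu\Big|\le C_f\,(1-\delta\epsilon)^n,
\end{equation*}
where $C_f$ depends only on $f$.
\end{theorem}

Together the two theorems give the main theorem of \cite{MNR}.

\begin{corollary}
Let $\delta>0$ and $2\le q<\infty$. There is a number $\epsilon_c'(\delta)<\epsilon_c(\delta)$, namely $\epsilon_c'(\delta)=0$, such that $Z_n$ is ergodic whenever $\epsilon>\epsilon_c'(\delta)$.
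\end{corollary}

The range of $\epsilon$ cannot be enlarged, since every constant coloring is absorbing when $\epsilon=0$. By uniqueness, $\nu$ is invariant under permutations of the colors, which is Theorem 3 of \cite{MNR}.

When $q=\infty$, each $Y(v)$ is a color that has not been used before, and the state $Z_n$ is the partition of $\mathbb{Z}$ into classes of equal color. Our estimate is uniform in $q$, so it also yields Theorem 4 of \cite{MNR}, with a rate.

\begin{theorem}
Theorem 2 holds for $q=\infty$ as well.
\end{theorem}

\section{Proofs}
The proof of Theorem 1 involves only the arrows. The proof of Theorem 2 does not depend on it and may be read first.

\medskip
\textbf{Proof of Theorem 1:}
One can increase $\epsilon$ by independently changing some double arrows to $\odot$, so the percolation probability is nonincreasing in $\epsilon$. It remains to show that it is positive for some $\epsilon>0$. Assume $0<\epsilon<1$.

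Fix $n\ge1$ and work in the strip $0\le t\le n$. Call a vertex \emph{alive} if it lies in row $n$ or has a path of arrows to row $n$, and \emph{dead} otherwise. Dual vertices are the points $(x,t)$ of the strip with $x+t$ odd, and dual edges join diagonal neighbors. Each dual edge crosses one segment $[v,w]$ with $w\in\{v_l,v_r\}$. We call $v$ its \emph{base}; the upper endpoint of the dual edge is $v+(0,1)$. If exactly one of $v,w$ is dead, the dual edge is a \emph{boundary edge}. We direct it eastward (toward larger $x$) if $v$ is dead, and westward if $w$ is dead. A \emph{contour} is a self-avoiding dual path that starts in row $0$ west of the origin and ends in row $0$ east of the origin. It \emph{occurs} if each of its steps follows a boundary edge in the direction of that edge.

\begin{lemma}
Almost surely, if the origin is dead then some contour occurs.
\end{lemma}

\textbf{Proof of Lemma 1:}
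Almost surely, on each side of the origin there are two adjacent columns of the strip that carry only double arrows. Their vertices are alive. Let $K$ be the finite set of dead vertices between these two walls, and keep only the boundary edges whose dead vertex is in $K$. These are exactly the dual edges separating $K$ from the rest of the strip.

Define the excess of a dual vertex $(x,t)$ as its out-degree minus its in-degree. The two dual edges above it contribute $1_K(x+1,t)-1_K(x-1,t)$, and the two below it contribute the negative of this. Since $K$ misses row $n$, the excess vanishes outside row $0$. Its sum over the western half of row $0$ telescopes to $1_K(0,0)=1$. Let $R$ consist of this half-row and all dual vertices reachable from it along directed edges. No edge leaves $R$, so the total excess of $R$ is at most $0$. Hence $R$ meets the eastern half of row $0$, and a shortest directed path from the western half to the eastern half is a contour that occurs. $\Box$

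\medskip
Put $\beta=(1+\delta)/2$ and fix $\alpha$ with $(1-\delta)/2<\alpha<1/(4\beta)$, which is possible because $1-\delta^2<1$. Then $\alpha<\beta$ and $\rho=2\sqrt{\alpha\beta}<1$. Put $\theta=\sqrt{\delta\epsilon}/\alpha$, and take $\epsilon$ so small that $(1-\delta)/2+\delta\epsilon\le\alpha$ and $\rho(1+\theta)<1$.

Consider a fixed contour, and a step of it that crosses $[v,w]$ and has base $v$. If the contour occurs, this step imposes a condition on $X(v)$.
\begin{itemize}
\item For an eastward step, $v$ is dead and $w$ is alive, so the arrow from $v$ to $w$ is absent. This has probability at most $\alpha$.
\item For a westward step, $v$ is alive and $w$ is dead, so the other arrow from $v$ is present. This has probability at most $\beta$.
\end{itemize}
By self-avoidance, two steps share a base only if they form a \emph{peak}, an upward step followed at once by a downward step in the same horizontal direction. A westward peak cannot occur, as its base would be alive with both upper neighbors dead. An eastward peak forces $X(v)=\odot$, which has probability $\delta\epsilon=\alpha^2\theta^2$. Conditions at different bases are independent. So a contour with $m_+$ eastward steps, $m_-$ westward steps and $r$ peaks occurs with probability at most
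\begin{equation*}
\alpha^{m_+}\beta^{m_-}\theta^{2r}\le(\rho/2)^{m}\,\theta^{2r},\qquad m=m_++m_-,
\end{equation*}
where we used $m_+>m_-$ and $\alpha<\beta$.

The first step goes up and the last goes down, so the vertical direction changes exactly $j=2r-1$ times. A contour of length $m$ is determined by its starting point (at most $m$ choices), the horizontal directions of its steps (at most $2^m$ choices), and the places of these changes. By Lemma 1,
\begin{equation*}
P(\text{the origin is dead})\le\sum_{m\ge1}m\rho^m\sum_{j=0}^{m-1}\binom{m-1}{j}\theta^{j+1}
=\frac{\rho\,\theta}{\big(1-\rho(1+\theta)\big)^2}.
\end{equation*}
The right side does not depend on $n$ and tends to $0$ with $\epsilon$. Thus for small $\epsilon>0$, with positive probability the origin has paths of arrows of every length, and therefore an infinite one. $\Box$

\vspace{8mm}
\textbf{Proof of Theorem 2:}
Identify the colors with $\mathbb{Z}/q\mathbb{Z}$, and for $k\in\mathbb{Z}/q\mathbb{Z}$ put $e_k(a)=\exp(2\pi i ka/q)$. A \emph{character} is a function of the coloring $z$ of the form
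\begin{equation*}
\chi(z)=\prod_{y\in A}e_{k_y}(z(y)),\qquad A\subset\mathbb{Z}\text{ finite},\quad k_y\ne0 .
\end{equation*}
The empty set gives the constant character $1$. Products of characters are characters, and every local function is a finite linear combination of characters.

Since $\frac1q\sum_j e_j(b-a)=1_{\{a=b\}}$, with $j$ ranging over $\mathbb{Z}/q\mathbb{Z}$, we have
\begin{equation}
e_k(a)\,1_{\{a=b\}}=\frac1q\sum_j e_{k-j}(a)\,e_j(b).
\label{split}
\end{equation}
Let $k\ne0$, so that $Ee_k(Y(v))=0$. Given the row above $v$, with $Z(v_l)=a$ and $Z(v_r)=b$, the conditional mean of $e_k(Z(v))$ is therefore
\begin{equation}
\frac{1-\delta}{2}\,e_k(a)+\frac{1-\delta}{2}\,e_k(b)+\frac{\delta(1-\epsilon)}{q}\sum_j e_{k-j}(a)\,e_j(b).
\label{onesite}
\end{equation}
The coefficients in \eqref{onesite} are nonnegative and add up to $1-\delta\epsilon$. The colors in a row are conditionally independent given the row above. Multiplying \eqref{onesite} over $y\in A$ thus gives a finite expansion in characters $\psi$,
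\begin{equation}
E\big[\chi(Z_{n+1})\mid Z_n\big]=\sum_\psi c_{\chi\psi}\,\psi(Z_n),\qquad c_{\chi\psi}\ge0,\quad \sum_\psi c_{\chi\psi}=(1-\delta\epsilon)^{|A|},
\label{row}
\end{equation}
with deterministic coefficients.

Let $Z_n$ and $Z_n'$ be copies of the chain with any two initial distributions, and set
\begin{equation*}
D_n=\sup_\chi\big|E\chi(Z_n)-E\chi(Z_n')\big|.
\end{equation*}
The constant character contributes $0$ to the supremum, and all others have $|A|\ge1$. So \eqref{row} gives $D_{n+1}\le(1-\delta\epsilon)D_n$, and since $D_0\le2$,
\begin{equation}
D_n\le2(1-\delta\epsilon)^n.
\label{decay}
\end{equation}

The state space is compact and the transition operator preserves local functions, so any weak limit point of the Ces\`aro averages of the laws of $Z_n$ is an invariant distribution $\nu$. Start $Z_n'$ from $\nu$. For $f=\sum_\chi a_\chi\chi$, \eqref{decay} gives the asserted bound with $C_f=2\sum_\chi|a_\chi|$. Hence the chain converges to $\nu$ from every initial distribution, and in particular there is no other invariant distribution. $\Box$

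\vspace{8mm}
\textbf{Remark:}
Formula \eqref{onesite} explains why percolation of the arrows does not matter. Think of $k$ as a charge that travels along the arrows. At a double arrow it splits into $k-j$ and $j$, with $j$ uniform, and charges that meet are added modulo $q$. The initial colors can be felt only if some nonzero charge reaches row $0$. But the whole term vanishes as soon as \emph{any} nonzero charge meets a $\odot$, whereas the genealogy dies out only when \emph{all} of its paths do.

\vspace{8mm}
\textbf{Proof of Theorem 3:}
For a finite set $F$ of pairs of sites, let
\begin{equation*}
f_F(z)=\prod_{(y,y')\in F}1_{\{z(y)=z(y')\}}.
\end{equation*}
A local function of the partition is a polynomial in finitely many of these indicators, and hence a linear combination of the $f_F$. For finite $q$, \eqref{split} with $k=0$ shows that $f_F$ is a convex combination of characters. So \eqref{decay} gives
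\begin{equation}
\big|Ef_F(Z_n)-Ef_F(Z_n')\big|\le2(1-\delta\epsilon)^n
\label{partition}
\end{equation}
for every finite $q$.

Now fix $n$, $F$ and two initial partitions. The value of $f_F(Z_n)$ involves only a fixed finite set of initial sites and of variables $X(v)$, $Y(v)$. For large $q$, realize each of the two partitions on these initial sites by a $q$-coloring. With probability tending to one as $q\to\infty$, the relevant $Y(v)$ differ from each other and from these initial colors. On that event $f_F(Z_n)$ and $f_F(Z_n')$ take the same values as in the $q=\infty$ model with the same arrows. Thus \eqref{partition} holds for $q=\infty$, first for deterministic initial partitions and then, by averaging, for random ones. Partitions, viewed as equivalence relations, form a compact subset of $\{0,1\}^{\mathbb{Z}\times\mathbb{Z}}$. The last paragraph of the proof of Theorem 2 now applies, with the $f_F$ in place of the characters. $\Box$

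\end{document}
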